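\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\str}{str}
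\DeclareMathOperator{\ad}{ad}

\title{Constrained $N=2$ Super-KP Hierarchies:\\
Complete Additional Symmetry Algebra\\ and Absence of Super-Virasoro Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all symmetries of the constrained $N=2$ supersymmetric KP hierarchies
with $M$ pairs of superfields that are polynomial in the times and in the
nonlocal dressing variables at zero and infinite spectral parameter. For
$M\ge2$ they are spanned by positive-grade loop flows of
$gl(1|1)\oplus gl(M|M)$, negative-grade loop flows of $gl(M+1|M+1)$, and a full
centerless Virasoro algebra. For $M=1$ there are exactly two more series, which
come from outer derivations of $psl(2|2)$. It follows that within this class the
Virasoro symmetry has no super-Virasoro extension. We also show that
Darboux--B\"acklund transformations preserve the whole symmetry algebra, up to an
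explicit isomorphism.
\end{abstract}

\section{Introduction}

Much of the physical interest in supersymmetric hierarchies of
Kadomtsev--Petviashvili (KP) type comes from the search for an integrable
structure behind the super-Virasoro constraints of two-dimensional supergravity
\cite{AG}. In bosonic matrix models the Virasoro constraints express invariance
under the \emph{additional (non-isospectral) symmetries} of Orlov and Schulman
\cite{OS}. The unconstrained super-KP hierarchy \cite{MR} has a super-$W_\infty$
algebra of such symmetries \cite{St}. Deciding which of them survive a reduction
to finitely many fields is harder, because a flow that violates the constraint
can sometimes be repaired by nonlocal terms \cite{ANP,AGNP}.

For the constrained $N=2$ hierarchies ${\sl SKP}^{N=2}_{(M_B,M_F)}$, with
$M=M_B+M_F$ pairs of superfields, the following is known. Delduc, Gallot and Sorin
\cite{DGS} introduced reductions of this type and found five bosonic and four
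fermionic series of flows for $M=1$. Nissimov and Pacheva \cite{NP2} constructed,
for all $M$, a positive-grade superloop superalgebra $(\widehat{GL}(M_B,M_F))_+$ of
symmetries. They showed that Darboux--B\"acklund (DB) transformations preserve its
subalgebra $(\widehat{GL}(M_B-1,M_F))_+$, and they asked for negative-grade,
Virasoro and super-Virasoro symmetries. For constrained $N=1$ hierarchies they had
already obtained negative-grade flows and, for bosonic Lax operators, Virasoro
flows \cite{NP1}. They noted there that the construction does not extend to the
fermionic part of super-Virasoro. None of these works bounds the symmetry algebra
from above.

The main result of this paper is such a bound, and it is sharp. We construct a
superalgebra of loop and Virasoro symmetries (Theorem~\ref{t:exist}) and prove that
there are no others (Theorem~\ref{t:complete}). Per unit of grade, ref.~\cite{NP2}
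gives $2M^2$ positive-grade flows. The complete list has $4M^2+3$ positive-grade
and $4(M+1)^2-1$ negative-grade loop flows (two more of each if $M=1$), besides the
Virasoro flows. The questions of ref.~\cite{NP2} on negative-grade and Virasoro
symmetries therefore have affirmative answers, and the question on super-Virasoro
symmetries has a negative one (Theorem~\ref{t:nogo}). Completeness and
non-existence refer to a ring $\cR$ of local and nonlocal variables defined in
Section~2. This ring contains the coefficients of the Sato operator and the
eigenfunctions and potentials from which the flows of ref.~\cite{NP2} are built.
Our second topic is the DB transformation, which turns out to preserve the entire
algebra (Theorem~\ref{t:DB}).

The existence part adapts the matrix dressing method \cite{STS,AGNPZ,AFGZ,FS} to
$N=2$ superspace, and its outcome parallels refs.~\cite{AGNP,NP1}. The
completeness proof starts from the symbolic method \cite{SW} and then analyzes
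resonant waves, in the spirit of Zakharov and Schulman \cite{ZS}. A uniqueness
theorem for polynomial nonlocal symmetries of a different system, the
Gibbons--Tsarev equation, is given in ref.~\cite{BBKM}.

\section{Supermatrix Formulation of Constrained $N=2$ Super-KP Hierarchies}

The covariant derivatives $\cD_\pm=\pa/\pa\theta_\pm+\theta_\pm\pa$ satisfy
$\cD_\pm^2=\pa$ and $\{\cD_+,\cD_-\}=0$. For a super-pseudo-differential operator
$\mathcal A$ we write $\mathcal A_+$ for its differential part, $\mathcal A_-$ for
the rest, and $\mathcal A(f)$ for its action on $f$. Conjugation is fixed by
$\cD_\pm^*=-\cD_\pm$ and
$(\mathcal{AB})^*=(-1)^{|\mathcal A||\mathcal B|}\mathcal B^*\mathcal A^*$. The
hierarchy is \cite{DGS,NP2}
\begin{equation}\label{hier}
\cL=\cD_-+\sum_{i=1}^M\Phi_i\cD_+^{-1}\Psi_i,\qquad
\pa_n\Phi_i=(\cL^{2n})_+(\Phi_i),\qquad
\pa_n\Psi_i=-(\cL^{2n})_+^*(\Psi_i).
\end{equation}
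The superfields $\Phi_i,\Psi_i$ have parity $|i|$, with $M_B$ bosonic and $M_F$
fermionic pairs, and $M\ge1$. The total derivative in $t_n$ is $\pa_n$, with
$t_1=x$ and $\pa_1=\pa$. The operator $\cL^2$ is a series in $\cD_+$ alone, and
the equations \eqref{hier} are local.

We keep the times $t_1,\dots,t_K$, where $K\ge2$ is arbitrary, and put
$\xi(z)=\sum_{n\le K}t_nz^n$. Our results thus apply even to the single
$t_2$-equation. The fermionic isospectral flows will appear among the symmetries.

\subsection*{Dressing variables}

Let $E$ have a basis $e_0,\dots,e_M$ with $|e_0|=0$ and $|e_i|=|i|+1$, and let
$e_{ij}$ be its matrix units. For an odd variable $\eta$, the space
$V=\C[\eta]\otimes E$ has dimension $(M+1|M+1)$. All tensor products are graded.
On $\C[\eta]$ put $\ket0=1$ and $\ket1=\eta$, let $\bra0$ be evaluation at
$\eta=0$, and let $\bra1=\bra0\pa_\eta$. Then $\eta=\ket1\bra0$. Define
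\begin{equation}
P_+=e_{00},\quad P_-=1-P_+,\qquad
\zeta_\pm=\pa_\eta\mp z\eta,\qquad J_\pm=P_\pm\zeta_\pm ,
\end{equation}
so that $\zeta_\pm^2=\mp z$ and $\{\zeta_+,\zeta_-\}=0$. The superalgebra
$\fg=gl(V)$ splits as
\[
\fg=\fm_-\oplus\fh\oplus\fm_+,\qquad \fm_\pm=P_\pm\fg P_\mp,\qquad
\fh=gl(1|1)\oplus gl(M|M).
\]
Brackets of matrix units show that $[\fm_+,\fm_-]=\fh\cap sl(V)$.

Consider pairs $w=(W,\widehat W)$ of even supermatrix series
\begin{equation}
W=1+\sum_{k\ge1}w_kz^{-k},\qquad \widehat W=\sum_{k\ge0}\widehat w_kz^k,\qquad
\Ber W=\Ber\widehat W=1 .
\end{equation}
Let $R$ be the coordinate ring of this supergroup. It is generated by the entries
of $w_k$, $\widehat w_k$ and $\widehat w_0^{-1}$. Our ring of local and nonlocal
variables is
\[
\cR=R[t_1,\dots,t_K,\theta_+,\theta_-].
\]

Next consider pairs $X=(v\pa_z+X_\infty,\;v\pa_z+X_0)$ with $v\in\C[z,z^{-1}]$,
$X_\infty\in\fg((z^{-1}))$ and $X_0\in\fg((z))$. A single Laurent polynomial
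expression will stand for the pair with two equal components. We split
$X=X_\out+X_\inn$, where
\[
X_\out=v\pa_z+(X_\infty)_{\ge0}+(X_0)_{<0},\qquad
X_\inn=\bigl((X_\infty-X_0)_{<0},\,(X_0-X_\infty)_{\ge0}\bigr).
\]
The elements of each type form a subalgebra. If $\str X_\infty=\str X_0$, then
$(wXw^{-1})_\inn$ is supertraceless, and
\begin{equation}\label{Delta}
\Delta_Xw=(wXw^{-1})_\inn\,w
\end{equation}
defines a derivation of $R$. We extend it linearly over $\C[t,\theta_\pm]$, both
in $X$ and in its argument. With $[\ ,\ ]$ the superbracket,
\begin{equation}\label{hom}
[\Delta_X,\Delta_{X'}]=\Delta_{[X,X']} .
\end{equation}
Indeed, after multiplying by odd constants we may take $X,X'$ even. For
$Z=wXw^{-1}$ and $Z'=wX'w^{-1}$ we then have
\[
([\Delta_X,\Delta_{X'}]w)w^{-1}
=\bigl([Z_\inn,Z']+[Z,Z'_\inn]-[Z_\inn,Z'_\inn]\bigr)_\inn
=\bigl([Z,Z']-[Z_\out,Z'_\out]\bigr)_\inn=[Z,Z']_\inn .
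\]

The total derivatives on $\cR$ are defined by
\begin{equation}\label{total}
\pa_n=\frac{\pa}{\pa t_n}-\Delta_{z^nP_+},\qquad
\cD_\pm=\frac{\pa}{\pa\theta_\pm}+\theta_\pm\frac{\pa}{\pa x}-\Delta_{J_\pm}.
\end{equation}
Scalar Laurent polynomials act trivially in \eqref{Delta}, while $J_+^2=-zP_+$
and $J_-^2=z-zP_+$. By \eqref{hom} we get $\cD_\pm^2=\pa$, and all other brackets
among the derivations \eqref{total} vanish. Explicitly,
\begin{equation}\label{lin}
\begin{aligned}
\pa_nw&=B_nw-wz^nP_+, & B_n&=(z^nWP_+W^{-1})_{\ge0},\\
\cD_\pm w&=B_\pm w-wJ_\pm, & B_\pm&=J_\pm\mp[w_1,P_\pm\eta].
\end{aligned}
\end{equation}

\subsection*{Recovery of the super-Lax operator}

Define superfields $\Phi_i,\Psi_i\in R$ by
\begin{equation}\label{fields}
m=-\bra0w_1\ket1,\qquad \Phi=P_+mP_-=\sum_i\Phi_ie_{0i},\qquad
\Psi=P_-mP_+=\sum_i(-1)^{|i|+1}\Psi_ie_{i0}.
\end{equation}
The signs are such that $\Phi\cD_+^{-1}\Psi=\sum_i\Phi_i\cD_+^{-1}\Psi_i\,e_{00}$.

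\begin{proposition}\label{p:lax}
The superfields \eqref{fields} satisfy \eqref{hier}. Their derivatives
$\pa^k\cD_+^a\cD_-^b\Phi_i$ and $\pa^k\cD_+^a\cD_-^b\Psi_i$, with $k\ge0$ and
$a,b\in\{0,1\}$, are algebraically independent.
\end{proposition}

\begin{proof}
On row vectors put $\nabla_\pm f=\cD_\pm f+(-1)^{|f|}fJ_\pm$ and
$\nabla_nf=\pa_nf+z^nfP_+$. Let $\psi=P_+\bra0W$ and $\chi=P_-\bra0W$. Since
$\bra0B_\pm=P_\pm\bra1\pm mP_\pm\bra0$, Eqs.~\eqref{lin} give
\begin{equation}\label{rows}
\nabla_+\chi=\Psi\psi,\qquad \nabla_-\psi=-\Phi\chi .
\end{equation}
Let operators in $\cD_+$ act on rows through $\cD_+\mapsto\nabla_+$, and denote
this action by a dot. On rows with $f=fP_+$ we have $\nabla_+^2=z+\pa$, which is
invertible on Laurent series in $z^{-1}$. On these rows
$\cD_+^{2k}\cdot\bra0=z^k\bra0$ and $\cD_+^{2k+1}\cdot\bra0=z^k\bra1$. They
therefore form a free module over the pseudo-differential operators, with
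generator $\bra0$. In particular
\[
\psi P_+=\cW\cdot\bra0,\qquad \cW=1+O(\cD_+^{-1}).
\]
The $P_+$ columns of \eqref{rows} now read $[\cD_-,\cW]=-\Phi\cD_+^{-1}\Psi\cW$.
This is $\cL=\cW\cD_-\cW^{-1}$.

Call a row \emph{regular} if it equals $p(z)W$ with $p$ polynomial. By
\eqref{lin}, regular rows are stable under $\nabla_+$ and $\nabla_n$. We claim:
\begin{equation}\label{reg}
f\text{ regular and }fP_-=O(z^{-1})\quad\Longrightarrow\quad
f=\cC\cdot\psi\ \text{ for a differential operator }\cC .
\end{equation}
To see this, write $fP_+=\mathcal A\cdot\psi P_+$. The row
$f-\mathcal A_+\cdot\psi$ is regular and $O(z^{-1})$, so it vanishes.

By \eqref{reg}, $\nabla_n\psi=\cC_n\cdot\psi$ and $\nabla_n\chi=\cC_n'\cdot\psi$.
The $P_+$ columns of the first relation give $\pa_n\cW+\cW\pa^n=\cC_n\cW$, so
$\cC_n=(\cL^{2n})_+$. Its $P_-$ columns give $\pa_n\Phi=\cC_n(\Phi)$. Applying
$\nabla_+$ to the second relation gives $\pa_n\Psi+\Psi\cC_n=\cD_+\cC_n'$.
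Conjugating this and applying it to $1$ yields $\pa_n\Psi=-\cC_n^*(\Psi)$.

For independence, give $z,\pa_\eta,\eta$ the weights $1,\frac12,-\frac12$, and
weight the entries of the $w_k$ so that $W$ has weight zero. All these weights are
positive, and $\cD_\pm$ raise weight by $\frac12$. The condition $\Ber W=1$
eliminates one diagonal entry of each $w_k$, and the other entries are free
generators. Modulo products of generators, $\cD_\pm W\equiv[J_\pm,W]_{<0}$. Since
$\bra0\zeta_\pm=\bra1$ and $\zeta_\pm\ket1=\ket0$, the fields
$\Phi_i,\cD_+\Phi_i,\cD_-\Phi_i,\cD_+\cD_-\Phi_i$ are congruent, up to signs, to
the entries of $P_+w_1P_-$. Arrange them, with those signs, into an even
$\fm_+$-valued matrix $q$. Form the $\fm_-$-valued matrix $r$ from the $\Psi_i$ in
the same way. Then
\begin{equation}\label{lead}
\pa^kq\equiv P_+w_{k+1}P_-,\qquad (-\pa)^kr\equiv P_-w_{k+1}P_+ .
\end{equation}
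By induction on weight, the left sides can replace the right sides as free
generators.
\end{proof}

In terms of the local fields $q,r$, the hierarchy takes the form
\begin{equation}\label{qr}
\pa_nq=\pa^nq+\cN_n(q,r),\qquad \pa_nr=-(-\pa)^nr+\cN_n'(q,r).
\end{equation}
Here $\cN_n,\cN_n'$ are differential polynomials with no terms of degree below
three. Each monomial of $\cN_n$ has one more $q$ than $r$, and each monomial of
$\cN_n'$ has one more $r$ than $q$.

\section{Superloop and Virasoro Symmetries}

By Proposition~\ref{p:lax}, any choice of $\delta\Phi_i,\delta\Psi_i\in\cR$
defines a derivation $\delta$ from the differential polynomials in $\Phi_i,\Psi_i$
to $\cR$ that supercommutes with $\cD_\pm$. We call $\delta$ a \emph{symmetry} if
it commutes with $\pa_2,\dots,\pa_K$, that is, if it solves the linearization of
\eqref{hier}. We do not assume that $\delta$ has Lax form, or that it extends to
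the nonlocal variables.

Let $\fS$ be the Lie superalgebra of pairs
\[
X=(v\pa_z+X_\infty,\;v\pa_z+X_0),\qquad
X_\infty\in\fh((z^{-1})),\quad X_0\in\fg((z)),\quad \str X_\infty=\str X_0,
\]
with $v\in\C[z,z^{-1}]$. Introduce the free wave matrix and the flows
\begin{equation}\label{flows}
\Xi=e^{\xi(z)P_+}(1+\theta_+J_++\theta_-J_-),\qquad X^\Xi=\Xi X\Xi^{-1},\qquad
\delta_X=\Delta_{X^\Xi}.
\end{equation}
In the first component, conjugation by $e^{\xi P_+}$ only adds $-v\xi'P_+$. Hence
both components of $X^\Xi$ are well defined, with coefficients polynomial in
$t,\theta_\pm$. A direct calculation gives
\begin{equation}\label{Xi}
\pa_n\Xi=z^nP_+\Xi,\qquad \cD_+\Xi=J_+\Xi,\qquad \cD_-\Xi=(J_-+\theta_-z)\Xi .
\end{equation}
So $\pa_nX^\Xi=[z^nP_+,X^\Xi]$ and $\cD_\pm X^\Xi=[J_\pm,X^\Xi]$, up to a scalar
Laurent polynomial, which acts trivially. By \eqref{hom} and \eqref{total},
$\delta_X$ supercommutes with $\pa_n$ and $\cD_\pm$. Its action on the superfields
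is
\begin{equation}\label{explicit}
\delta_Xm=-\Res_z\,\bra0\bigl(WX^\Xi W^{-1}-\widehat WX^\Xi\widehat W^{-1}\bigr)\ket1 ,
\end{equation}
where each term uses the corresponding component of $X^\Xi$. For example,
$X=\pa_z$ gives the Galilean flow
$\delta\Phi_i=x\Phi_i+\sum_{n\ge2}nt_n\pa_{n-1}\Phi_i$.

\subsection*{Outer derivations and the case $M=1$}

Put $\fp=psl(V)$ and $\fd=\operatorname{Der}\fp$. By Kac
\cite[Proposition 5.1.2]{Kac}, $\fd=\fg/\C1$ for $M\ge2$, whereas
$\fd/\fp\cong sl(2)$ for $M=1$. Since $\str P_+=0$, the derivation $\ad P_+$ is
inner, and it grades $\fd$ as $\fm_-\oplus\fd_0\oplus\fm_+$. Thus $\fd_0=\fh/\C1$
for $M\ge2$. For $M=1$ it has two more even directions, and its dimension is
$(5|4)$. This agrees with the number of series found in ref.~\cite{DGS}.

Define $\overline\fS$ like $\fS$, but with $X_\infty\in\fd_0((z^{-1}))$ and
$X_0\in\fd((z))$ having the same image in $(\fd/\fp)[z,z^{-1}]$. For $M\ge2$ this
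is $\fS$ modulo scalars. Read the conjugations in \eqref{Delta} and \eqref{flows}
as the adjoint action on $\fd$. The connected supergroup $SL(V)$ acts trivially on
$\fd/\fp$, so $(wX^\Xi w^{-1})_\inn$ takes values in $\fp$. It therefore determines
$(\delta_Xw)w^{-1}$ up to scalars, and the calculations above hold modulo scalars.
Let $\overline\cR\subset\cR$ be the subring invariant under multiplication of $w$
by pairs of scalar series. It contains $\Phi_i,\Psi_i$ and their derivatives. We
have proved:

\begin{theorem}\label{t:exist}
The map $X\mapsto\delta_X$ is an action of $\fS$ on $\cR$, and of $\overline\fS$ on
$\overline\cR$, by derivations that supercommute with $\cD_\pm$ and all $\pa_n$. In
particular, the following generators define symmetries:
\begin{itemize}
\item[\rm(I)] $X=z^n\alpha$, with $n\in\Z$ and $\alpha$ in a basis of $\fd_0$;
\item[\rm(II)] $X=(0,z^{-n}\beta)$, with $n\ge1$ and $\beta$ in a basis of
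$\fm_+$ or $\fm_-$;
\item[\rm(III)] $X=z^{n+1}\pa_z$, with $n\in\Z$.
\end{itemize}
\end{theorem}

The flows (I) with $n<0$, together with (II), are labelled by the negative-grade
half of the loop superalgebra of $\fd$. The flows (III) span the centerless
Virasoro algebra.

\subsection*{Relation to the pseudo-differential flows}

Put $\varphi=\psi P_-$, $\varphi^*=P_-W^{-1}P_+\ket1$ and
$\chi^*=P_-W^{-1}P_-\ket1$. From $B_\pm\ket1=P_\pm\ket0\mp P_\pm\ket1m$ we obtain
$\cD_+\chi^*=\varphi^*\Phi$ and $\cD_-\varphi^*=\zeta_-\varphi^*-\chi^*\Psi$.
Expand these equations and the $P_-$ columns of \eqref{rows} in powers of
$\zeta_-^{-1}$. The result is
\begin{equation}\label{gen}
\varphi=-\sum_{s\ge0}(-1)^s\cL^s(\Phi)\bra0\zeta_-^{-s-1},\qquad
\varphi^*=\sum_{s\ge0}(-1)^s\zeta_-^{-s-1}\ket1(\cL^s)^*(\Psi),
\end{equation}
where the coefficients of $\chi P_-$ and $\chi^*$ supply the required
$\cD_+$-primitives. Now expand $\Omega=P_-W(y)^{-1}W(z)/(z-y)$ in $y/z$. Since
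$B_+(z)-B_+(y)=-(z-y)P_+\eta$,
\begin{equation}\label{sep}
\nabla_+\Omega=-\varphi^*(y)\psi(z).
\end{equation}
So $R$ contains the coefficients of $\cW$, all $\cL^s(\Phi_i)$ and
$(\cL^s)^*(\Psi_i)$, and their squared eigenfunction potentials.

Take $X=e_{ji}\zeta_+^\ell$ with $i,j,\ell\ge1$. It supercommutes with $J_\pm$, so
$X^\Xi=X$ and $\delta_X\psi=\Res_y\varphi(y)X(y)\Omega$. By \eqref{sep},
$(\delta_X\cW)\cW^{-1}=-\Res_y\varphi X\cD_+^{-1}\varphi^*$. Insert \eqref{gen},
and use $\bra0\zeta_+^\ell=\pm\bra0\zeta_-^\ell$ and
$\Res\bra0\zeta_-^n\ket1=\delta_{n,-1}$. Up to an overall sign,
\[
(\delta_X\cW)\cW^{-1}=\pm\sum_{s=0}^{\ell-1}(-1)^{s(|j|+\ell)}
\cL^{\ell-1-s}(\Phi_j)\,\cD_+^{-1}(\cL^s)^*(\Psi_i).
\]
These are the generators of $(\widehat{GL}(M_B,M_F))_+$ in ref.~\cite{NP2}, and
they include the fermionic isospectral flows $D_n^-$. For $X=P_+\zeta_-^{2n-1}$,
applying \eqref{reg} to $\delta_X\psi-\psi X$ gives
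$\delta_X\cW=(\cW\cD_+^{2n-1}\cW^{-1})_-\cW$, which is the flow $-D_n^+$.

\section{Completeness of the Symmetry Flows}

\begin{theorem}\label{t:complete}
Let $M\ge1$ and $K\ge2$. Every symmetry of \eqref{hier} with
$\delta\Phi_i,\delta\Psi_i\in\cR$ is a unique finite linear combination, with
constant coefficients, of the flows {\rm(I)--(III)}.
\end{theorem}

We first show that a symmetry is determined by its constant and linear terms near
the vacuum. We then evaluate it on a solution with three waves, and read off
conditions on those terms from the pole that appears when two waves resonate.

Multiplying a fermionic $\delta$ by an odd constant, we may treat $\delta$ as even.
An element $f\in\cR$ is zero if $f$, $\cD_\pm f$ and $\cD_+\cD_-f$ vanish at
$\theta_\pm=0$, as its lowest term in $\theta_\pm$ shows. So $\delta$ is determined
by
\[
u=(u_+,u_-)=(\delta q,\delta r)\big|_{\theta_\pm=0},
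\]
which has entries in $R[t]$ and solves the linearization of \eqref{qr}. We set
$\theta_\pm=0$ for the rest of this section. Each argument for $u_+$ has a
\emph{mirror} version for $u_-$, obtained by exchanging $\fm_+$ with $\fm_-$ and
$t$ with $-t$.

\subsection*{Expansion near the vacuum}

Let $H$ be the subgroup of block-diagonal pairs $h=(h_\infty,h_0)$. Let $I\subset R$
be its ideal, generated by the off-diagonal blocks, and put $\cO=R/I$. The whole
group and $H$ are both connected, because the Berezinian condition can be solved
for one $1\times1$ diagonal entry. Every function depends on finitely many
coefficients. Hence a function on either group that vanishes to all orders at the
identity is zero. In particular $\bigcap_dI^d=0$.

To first order write $w=(1+\kappa)h$ with $\kappa$ off-diagonal, and set
\[
\kappa_\infty-\kappa_0=\sum_{k\in\Z}(q_k+r_k)z^{-k-1},
\]
with $q_k$ and $r_k$ valued in $\fm_+$ and $\fm_-$. The ring
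$\bigoplus_dI^d/I^{d+1}$ is the free supercommutative $\cO$-algebra on the entries
of the $q_k$ and $r_k$. Modulo $I^2$ we have
$(\pa_nw)w^{-1}=(z^n[P_+,\kappa])_\inn$. On this graded ring, therefore,
\begin{equation}\label{gr}
\pa_nh=0,\qquad \pa_nq_k=q_{k+n},\qquad \pa_nr_k=-r_{k+n}.
\end{equation}

The local fields have the linear terms
\begin{equation}\label{U}
q\equiv Uq_0,\qquad r\equiv U'r_0\pmod{I^2},
\end{equation}
where $U,U'$ are invertible linear maps of $\fm_\pm$ over $\cO$, equal to $1$ at
$h=1$. Indeed, $q$ depends only on $W$ and transforms like $q_0$ under conjugation
of $W$ by $e^{sP_+}$. So its linear term involves only $q_k$ with $k\ge0$. The
entries of $q$ have weight at most $\frac32$, and those of $q_k$ have weight at
least $k+\frac12$. Together with \eqref{lead}, this excludes $k\ge1$ and makes $U$
unitriangular with respect to weight.

\begin{lemma}\label{l:symbol}
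If $u\equiv0$ modulo $I^2$, then $u=0$. If $u\equiv0$ modulo $I$, then the linear
term of $u_+$ involves only the $q_k$, and that of $u_-$ only the $r_k$.
\end{lemma}

\begin{proof}
Let $u\equiv0$ modulo $I^d$. The class of $u_+$ modulo $I^{d+1}$ is annihilated by
$\pa_2-\pa^2$. Take its part of degree $k$ in the $q$'s and $l$ in the $r$'s, and
in that part the terms of highest degree in $t$. Replace the subscripts of the
$q$'s and $r$'s by exponents of variables $\lambda_1,\dots,\lambda_k$ and
$\mu_1,\dots,\mu_l$, and supersymmetrize. This embeds such terms in a free module
over the Laurent polynomials. By \eqref{gr}, the operator acts there as
multiplication by
\[
\textstyle\sum\lambda_i^2-\sum\mu_j^2-\bigl(\sum\lambda_i-\sum\mu_j\bigr)^2 .
\]
This polynomial is nonzero unless $(k,l)=(0,0)$ or $(1,0)$. The mirror argument and
$\bigcap I^d=0$ finish the proof.
\end{proof}

\subsection*{Three-wave solutions and their resonance pole}

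Let $a,a'$ be generic even $\fm_+$-valued matrices, and $b$ a generic even
$\fm_-$-valued matrix. Let $(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\mu,\nu)$ be
indeterminates, and let $\epsilon_j$ be commuting parameters with
$\epsilon_j^2=0$. Put
\[
\gamma_1=\epsilon_1ae^{\xi(\lambda)},\qquad
\gamma_2=\epsilon_2be^{-\xi(\mu)},\qquad
\gamma_3=\epsilon_3a'e^{\xi(\nu)},
\]
\begin{equation}\label{g}
g(z)=1+\sum\frac{\gamma_{i_1}\cdots\gamma_{i_k}}
{(\lambda_{i_2}-\lambda_{i_1})\cdots(\lambda_{i_k}-\lambda_{i_{k-1}})(z-\lambda_{i_k})}.
\end{equation}
The sum runs over nonempty sequences of distinct indices. Note that
$\gamma_1\gamma_3=\gamma_3\gamma_1=0$.

By construction, $g\,(1-\gamma_j/(z-\lambda_j))$ is regular and invertible at
$z=\lambda_j$. The same then holds for
$ge^{\xi P_+}(1-\gamma_j|_{t=0}/(z-\lambda_j))$, whose last factor is independent
of $t$. Hence the rational functions $(\pa_ng)g^{-1}+z^ngP_+g^{-1}$ and $\Ber g$
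have no finite poles. The first is a polynomial and the second equals $1$. So
$w=gh$, with $g$ expanded at $\infty$ and at $0$ and with $h\in H$ constant,
solves the $t_n$-equations in \eqref{lin}.

Substitution of $w=gh$ thus commutes with all $\pa_n$. For $f\in R[t]$, let
$f^{[0]},f^{[3]},f^{[12]},f^{[123]},\dots$ be the coefficients of
$1,\epsilon_3,\epsilon_1\epsilon_2,\epsilon_1\epsilon_2\epsilon_3,\dots$ in the
result. Then $f^{[0]}$ is $f$ modulo $I$. If $f^{[0]}=0$, then $f^{[3]}$ is the
linear term of $f$ evaluated at $q_k=\nu^ka'e^{\xi(\nu)}$, $r_k=0$.

Write $\sim$ for equality modulo functions regular at $\mu=\lambda$. This relation
can be differentiated in $\lambda,\mu,\nu$. Put $c=[a,b]$, so that
$[c,a']=aba'+a'ba$. The sequences $12$, $21$, $123$ and $321$ in \eqref{g} give
\[
g\sim\frac{\epsilon_1\epsilon_2}{\mu-\lambda}
\left\{\Bigl(1+\frac{\gamma_3}{z-\nu}\Bigr)\frac{c}{z-\lambda}
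+\frac{[c,\gamma_3]}{(\nu-\lambda)(z-\nu)}\right\}.
\]
After multiplication by $h$, the expression in braces is a variation of the
one-wave solution $(1+\gamma_3/(z-\nu))h$. In this variation $a'$ changes by
$[c,a']/(\nu-\lambda)$, and $h$ moves along the vector field
\begin{equation}\label{Y}
Yh=\frac{c}{z-\lambda}\,h .
\end{equation}
Since $\epsilon_1\epsilon_2$ annihilates $\epsilon_1$ and $\epsilon_2$, the
first-order Taylor formula is exact. For every $f\in R[t]$ it gives
\begin{equation}\label{pole}
f^{[12]}\sim\frac{Yf^{[0]}}{\mu-\lambda},\qquad
f^{[123]}\sim\frac1{\mu-\lambda}
\left((Yf^{[3]})(a')+\frac{f^{[3]}([c,a'])}{\nu-\lambda}\right),
\end{equation}
where $f^{[3]}$ is regarded as a linear function of $a'$.

For $f\in\cO$, the expression $Yf$ is a Laurent polynomial in $\lambda$. The two
expansions of $1/(z-\lambda)$ are $\sum_{k\ge0}\lambda^kz^{-k-1}$ and
$-\sum_{k\ge0}\lambda^{-k-1}z^k$, and $[\fm_+,\fm_-]=\fh\cap sl(V)$. Hence the
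coefficients of $Y$ in $\lambda,a,b$ span the right-invariant vector fields on $H$.
In particular,
\begin{equation}\label{const}
f\in\cO,\quad Yf=0\quad\Longrightarrow\quad f\text{ is constant}.
\end{equation}

Let $G(a,b,a')=q^{[123]}$, and let $\cN$ be the polarized cubic part of $\cN_2$.
Equations \eqref{qr}, \eqref{U} and \eqref{pole} give
\begin{align}
(\pa_2-\pa^2)G&=\cN\bigl(Uae^{\xi(\lambda)},\,U'be^{-\xi(\mu)},\,Ua'e^{\xi(\nu)}\bigr),
\label{Geq}\\
G&\sim\frac{e^{\xi(\nu)}}{\mu-\lambda}
\left((YU)a'+\frac{U[c,a']}{\nu-\lambda}\right).\label{Gpole}
\end{align}
On polynomials in $t$ multiplied by $e^{\xi(\lambda)-\xi(\mu)+\xi(\nu)}$, the
operator $\pa_2-\pa^2$ is $2(\mu-\lambda)(\nu-\mu)$ plus a locally nilpotent
operator. It is therefore invertible, also when $\nu=0$. In particular, $G$ is
regular at $\nu=0$.

\subsection*{Step 1: constant terms}

The polynomial $u_+^{[0]}$ solves $\pa_nf=\pa^nf$, so it is determined by its value
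at $t_2=\dots=t_K=0$. Hence
\[
u_+^{[0]}=U\sum_{j=0}^d\beta_j\,\pa_\nu^je^{\xi(\nu)}\Big|_{\nu=0},
\qquad \beta_j\in\cO\otimes\fm_+ .
\]
The $\epsilon_1\epsilon_2$ part of the linearized equation is
$(\pa_2-\pa^2)u_+^{[12]}=\cN(Uae^{\xi(\lambda)},U'be^{-\xi(\mu)},u_+^{[0]})$. By
\eqref{Geq} and invertibility,
\[
u_+^{[12]}=\sum_j\pa_\nu^jG(a,b,\beta_j)\Big|_{\nu=0}.
\]
Compute the pole of the left side by \eqref{pole} and that of the right side by
\eqref{Gpole}. The coefficients of $x^d$ give $Y\beta_d=-\lambda^{-1}[c,\beta_d]$.
By \eqref{Y}, also $Yh_0(0)=-\lambda^{-1}c\,h_0(0)$. So \eqref{const} shows that
$\beta=h_0(0)^{-1}\beta_dh_0(0)$ is constant.

The flow (II) with generator $(0,z^{-d-1}\beta)$ has
\begin{equation}\label{IIterm}
u_+^{[0]}=-U\Res_z\,z^{-d-1}e^{\xi(z)}h_0(z)\beta h_0(z)^{-1},\qquad u_-^{[0]}=0 .
\end{equation}
Adding $d!$ times this flow lowers $d$. By induction and the mirror argument, we
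may assume that $u\equiv0$ modulo $I$.

\subsection*{Step 2: time-dependent linear terms}

By Lemma~\ref{l:symbol} and the linear part of \eqref{qr}, the linear term of $u$
is encoded in
\begin{equation}\label{A}
u_+^{[3]}=U\sum_{j=0}^dA_j(\nu)a'\,\pa_\nu^je^{\xi(\nu)},\qquad
u_-^{[2]}=U'\sum_{j=0}^dA_j'(\mu)b\,\pa_\mu^je^{-\xi(\mu)}.
\end{equation}
Here $A_j,A_j'$ are linear maps of $\fm_\pm$ whose entries are Laurent polynomials
over $\cO$, and we take $d\ge0$ minimal. Compare the
$\epsilon_1\epsilon_2\epsilon_3$ part of the linearized equation with the
derivatives of \eqref{Geq} in $\lambda,\mu,\nu$. Invertibility of $\pa_2-\pa^2$
gives
\begin{equation}\label{one}
u_+^{[123]}=\sum_j\Bigl\{(\pa_\lambda^jG)(A_j(\lambda)a,b,a')
+(\pa_\mu^jG)(a,A_j'(\mu)b,a')+(\pa_\nu^jG)(a,b,A_j(\nu)a')\Bigr\}.
\end{equation}
On the other hand, \eqref{pole} gives
\begin{equation}\label{two}
u_+^{[123]}\sim\frac1{\mu-\lambda}\sum_j
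\left(Y\bigl(UA_j(\nu)\bigr)a'+\frac{UA_j(\nu)[c,a']}{\nu-\lambda}\right)
\pa_\nu^je^{\xi(\nu)} .
\end{equation}
We insert \eqref{Gpole} into \eqref{one} and compare the polar parts.

Suppose $d\ge1$. The polar parts of the first two terms in \eqref{one} depend on
$t$ only through $e^{\xi(\nu)}$. So the coefficients of $x^de^{\xi(\nu)}$ give
\[
(\nu-\lambda)\,YA_d(\nu)=[\ad c,\,A_d(\nu)] .
\]
The right side is independent of $\lambda$, and the left side vanishes at
$\lambda=\nu$. Hence both vanish. The action of
$sl(1|1)\oplus sl(M|M)\subset[\fm_+,\fm_-]$ on $\fm_+$ generates all linear maps of
$\fm_+$, since each summand generates its full matrix algebra. Together with
\eqref{const}, this shows that $A_d$ is a scalar Laurent polynomial $v$ with
constant coefficients. By the mirror argument, $A_d'$ is such a polynomial
$\tilde v$.

Equation \eqref{two} has no term in $(\mu-\lambda)^{-2}$. If $d\ge2$, the
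coefficient of $(\mu-\lambda)^{-2}$ in \eqref{one} has at $\nu=\lambda$ the leading
singularity
\[
d!\,v(\lambda)\,\frac{U[c,a']\,e^{\xi(\nu)}}{(\nu-\lambda)^d}.
\]
It comes from $\pa_\lambda^dG$ alone, because the $\mu$-derivatives of
\eqref{Gpole} have only simple poles at $\nu=\lambda$. So $v=0$, and by the mirror
argument $\tilde v=0$. This contradicts the minimality of $d$.

If $d=1$, the coefficient of $(\mu-\lambda)^{-2}$ is $v(\lambda)-\tilde v(\lambda)$
times the residue in \eqref{Gpole}. Hence $v=\tilde v$. For $X=v\pa_z$ we have
\[
wX^\Xi w^{-1}=v\pa_z-v(\pa_zw)w^{-1}-v\xi'\,wP_+w^{-1}.
\]
This flow preserves $I$. Its only time-dependent term is the last one, whose
linear part is $v\xi'[P_+,\kappa]$. So it has $A_1=A_1'=v$. After subtracting it,
we may assume that $d=0$.

\subsection*{Step 3: time-independent linear terms}

Write $A=A_0$, $A'=A_0'$ and $\dot c=[A(\lambda)a,b]+[a,A'(\lambda)b]$. Let
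$\dot Y$ be the field \eqref{Y} with $\dot c$ in place of $c$. The residues of
\eqref{one} and \eqref{two} agree when
\begin{equation}\label{ode}
\bigl(YA(\nu)\bigr)a'=
\frac{[\dot c,a']+[c,A(\nu)a']-A(\nu)[c,a']}{\nu-\lambda}+U^{-1}(\dot YU)a' .
\end{equation}
Only the fraction can have a pole at $\nu=\lambda$, so its numerator vanishes
there. With the mirror identity, this says that
$\alpha(\lambda)=A(\lambda)\oplus A'(\lambda)$ satisfies
\[
[\alpha(\lambda),\ad c]=\ad\dot c\qquad\text{on }\fm_+\oplus\fm_- .
\]
The algebra $[\fm_+,\fm_-]/\C1$ acts faithfully on $\fm_+\oplus\fm_-$. Hence
$c\mapsto\dot c$ is well defined modulo scalars and extends $\alpha(\lambda)$ to a
derivation of $\fp$ of degree zero. In particular, its value $\alpha_1$ at $h=1$
lies in $\fd_0[\lambda,\lambda^{-1}]$.

The flow with generator $X=\alpha_1(z)$ is a combination of flows (I). It preserves
$I$, has $d=0$ and fixes the point $w=1$. At $h=1$ its linear term is
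$\delta q_0=-\Res_z\alpha_1(z)\sum_kq_kz^{-k-1}$, so there its maps \eqref{A}
equal $-\alpha_1$. After adding it, we have $A=A'=0$ at $h=1$.

Now expand \eqref{ode} and its mirror in powers of $\lambda$ and $\nu$. They express
the derivative of each coefficient of $A,A'$, along any right-invariant field on
$H$, as an $\cO$-linear combination of these coefficients. So the coefficients
vanish to all orders at $h=1$, and $A=A'=0$. Thus $u\equiv0$ modulo $I^2$, and
$u=0$ by Lemma~\ref{l:symbol}.

Finally, the flows (I)--(III) are linearly independent. In a vanishing combination,
the constant terms \eqref{IIterm} and their mirrors remove the flows (II). Then
$A_1$ removes the flows (III), and the values of $A_0,A_0'$ at $h=1$ remove the
flows (I). This proves Theorem~\ref{t:complete}. \qed

\section{Absence of Super-Virasoro Symmetries}

The flows (III) are bosonic. By Theorem~\ref{t:complete}, a fermionic symmetry that
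vanishes on the vacua $w\in H$ is a combination of flows (I), so it has no explicit
dependence on $x,t_2,\dots,t_K$. Fermionic flows of Orlov--Schulman type have linear
parts that contain $x+2t_2\pa+\cdots$. No nonlinear correction with coefficients in
$\cR$ can turn such a flow into a symmetry.

Brackets of symmetries also depend on how they act on the nonlocal variables. The
next theorem covers every choice of this action. Let $\mathfrak D$ be the Lie
superalgebra of all derivations of $\cR$ that annihilate $t,\theta_\pm$ and
supercommute with $\cD_\pm$ and all $\pa_n$.

\begin{theorem}\label{t:nogo}
Each $\delta\in\mathfrak D$ agrees on $\overline\cR$ with $\delta_X$ for a unique
$X\in\overline\fS$. The anticommutator of two fermionic elements has Virasoro
component $v=0$. Every homomorphism from the Neveu--Schwarz or Ramond superalgebra
to $\mathfrak D$ or to $\overline\fS$ is zero.
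\end{theorem}

\begin{proof}
We first show that an element $f\in R[t]$ annihilated by all $\pa_n$ is constant.
Its term $f^{[0]}$ is independent of $t$. Also $\pa f=0$ forces $f^{[12]}=0$, so
$f^{[0]}$ is constant by \eqref{pole} and \eqref{const}. On terms of positive
degree, $\pa$ has the nonzero symbol $\sum\lambda_i-\sum\mu_j$. As in
Lemma~\ref{l:symbol}, we conclude that $f=f^{[0]}$.

Set $\theta_\pm=0$, and put $q^\circ=P_+w_1P_-$ and $r^\circ=P_-w_1P_+$. The series
$\Pi=WP_+W^{-1}$ obeys $\pa\Pi=[zP_+-q^\circ+r^\circ,\Pi]$ and $\Pi^2=\Pi$. These
equations recursively express its coefficients as differential polynomials in
$q^\circ,r^\circ$. So $q^\circ,r^\circ$ satisfy a system of the form \eqref{qr},
the super-AKNS hierarchy, and they satisfy \eqref{U} with $U=U'=1$. Section~4 used
no other properties of $q,r$. After subtracting flows (I)--(III), we may therefore
assume that $\delta q^\circ=\delta r^\circ=0$, and hence $\delta B_n=0$.

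By \eqref{lin}, $Z=w^{-1}\delta w$, taken modulo scalars, then satisfies
$\pa_nZ=[z^nP_+,Z]$. For $n=1$, the highest power of $z$ shows that $Z_\infty$ has
no off-diagonal part. The coefficients of $Z_\infty$ and of
$e^{-\xi P_+}Z_0e^{\xi P_+}$ are thus annihilated by all $\pa_n$, so they are
constant. This pair of series is the required $X$. Agreement at $\theta_\pm=0$
implies agreement everywhere, since both derivations supercommute with $\cD_\pm$.

If $\delta_X=0$ on $\overline\cR$, evaluation at $w=1$, $t=\theta_\pm=0$ gives
$X_\inn=0$. Then $X$ is a combination of generators (I) and (III), so $X=0$. Thus
$\delta\mapsto X$ is a homomorphism $\mathfrak D\to\overline\fS$. Its kernel
consists of flows $\delta w=\sigma w$ with $\sigma$ scalar. Such a $\sigma$ is
annihilated by $\pa_n$ and $\cD_\pm$, so it is constant and the kernel is abelian.

The elements with $v=0$ form an ideal of $\overline\fS$ that contains all odd
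elements. This proves the second claim. A super-Virasoro algebra is generated by
its odd part, so its image in $\overline\fS$ lies in $\fd((z^{-1}))\oplus\fd((z))$.
Each summand is finite-dimensional over a field of Laurent series, so $\ad L_0$ has
finitely many eigenvalues on it. Since $[L_0,L_n]=-nL_n$, the image of $L_n$
vanishes for large $n$. Every proper ideal of a super-Virasoro algebra is central,
so the whole image vanishes. A homomorphism to $\mathfrak D$ then takes values in
the abelian kernel, and it is zero because the algebra is perfect.
\end{proof}

\section{Darboux--B\"acklund Transformations of the Full Symmetry Algebra}

Let $\Phi_1$ be bosonic, and adjoin $\Phi_1^{-1}$ to $\cR$. The DB transformation
of refs.~\cite{DGS,NP2} is
\begin{equation}\label{DB}
\widetilde\cL=-\cT\cL\cT^{-1},\qquad \cT=\Phi_1\cD_+\Phi_1^{-1}.
\end{equation}
It reverses the parities of all pairs but the first. We realize it as an elementary
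Schlesinger transformation \cite{JM}.

The basis vectors $\mathbf a=\ket0e_0$ and $\mathbf b=\ket1e_1$ of $V$ are even, and
$(w_1)_{\mathbf{ab}}=\pm\Phi_1$. Let $\pi$ be the coordinate projector onto
$\mathbf a$. Let $S$ multiply $\mathbf a$ by $z$ and $\mathbf b$ by $z^{-1}$, and
fix the other basis vectors $\mathbf c$. Define $T=z\pi+T_0$ by
\[
T_0\mathbf c=\mathbf c-\pi w_1\mathbf c,\qquad
T_0\mathbf b=-\pi w_1\mathbf b,\qquad
T_0w_1\mathbf b=\mathbf b-\pi w_2\mathbf b .
\]
The last equation determines $T_0\mathbf a$, because $\Phi_1$ is invertible.
Together they say that $TWS^{-1}=1+O(z^{-1})$. Modulo odd elements, the determinants
of the two parity blocks of $T$ are polynomials of the form $1+O(z^{-1})$, so they
equal $1$. Hence $T^{-1}$ is polynomial, and in the same way $\Ber T=1$. Put
\begin{equation}\label{wt}
\widetilde J_\pm=SJ_\pm S^{-1},\qquad \widetilde\Xi=S\,\Xi S^{-1},\qquad
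\widetilde w=\bigl(TWS^{-1},\;T\widehat W\,\Xi\,\widetilde\Xi^{-1}\bigr).
\end{equation}
By \eqref{lin} and \eqref{Xi}, the pair
$(\cD_\pm\widetilde w+\widetilde w\widetilde J_\pm)\widetilde w^{-1}$ equals the
polynomial $(\cD_\pm T+TB_\pm)T^{-1}$, and likewise for $\pa_n$. So $\widetilde w$
obeys the dressing equations with $\widetilde J_\pm$ in place of $J_\pm$.

Conjugation by $S$ replaces $\zeta_\pm$ by $z\pa_\eta\mp\eta$ on $\C[\eta]e_0$ and
$\C[\eta]e_1$. Exchange $\ket0$ and $\ket1$ in these two subspaces, with a sign in
the first, and reverse the parity of $V$. This relabelling, which we suppress,
turns $\widetilde J_\pm$ into the standard matrices of the hierarchy
${\sl SKP}^{N=2}_{(M_F+1,M_B-1)}$.

To find the new Lax operator, consider the regular row $f=P_+\bra1TW$. The
definition of the new Sato operator, multiplied on the right by $S$, reads
\[
fP_+=\widetilde\cW\cdot\bra1=\widetilde\cW\cD_+\cdot\bra0 .
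\]
From $TW=(1+O(z^{-1}))S$ we also have $fP_-=O(z^{-1})$ and $f\mathbf b=O(z^{-2})$.
By \eqref{reg}, $f=\cC\cdot\psi$, where $\cC=\widetilde\cW\cD_+\cW^{-1}$ is a
differential operator with leading term $\cD_+$. The $z^{-1}$ term of $f\mathbf b$
gives $\cC(\Phi_1)=0$. Hence $\cC=\cT$, and $\widetilde\cW\cD_-\widetilde\cW^{-1}$
is the operator \eqref{DB}.

For $X\in\overline\fS$ define
\begin{equation}\label{Xt}
\widetilde X=\bigl(v\pa_z+SX_\infty S^{-1}-v(\pa_zS)S^{-1},\;v\pa_z+X_0\bigr).
\end{equation}
This is an isomorphism of symmetry algebras, because $S$ commutes with $P_+$ and
$\Ber S=1$. Let $Z=wX^\Xi w^{-1}$. By \eqref{wt},
$\widetilde w\widetilde X^{\widetilde\Xi}\widetilde w^{-1}=TZT^{-1}$ and
\[
(\delta_X\widetilde w)\widetilde w^{-1}
=TZT^{-1}+(\delta_XT)T^{-1}-TZ_\out T^{-1}.
\]
The last two terms are of type ``out'' and the left side is of type ``in''. So the
left side equals $(TZT^{-1})_\inn$. The calculation is valid modulo scalars, since
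$T$ is unchanged when $W$ is multiplied by a scalar series. We have proved:

\begin{theorem}\label{t:DB}
The DB transformation \eqref{DB}, lifted by \eqref{wt}, carries every flow
$\delta_X$ with $X\in\overline\fS$ to the flow $\delta_{\widetilde X}$ of the
transformed hierarchy, where $X\mapsto\widetilde X$ is the isomorphism \eqref{Xt}.
\end{theorem}

The generators $e_{ji}\zeta_+^\ell$ with $i,j\ge2$ commute with $S$, so \eqref{Xt}
fixes them. They span the subalgebra $(\widehat{GL}(M_B-1,M_F))_+$ whose invariance
was found in ref.~\cite{NP2}. The other loop flows survive with shifted grades, and
the Virasoro flows acquire a Cartan term.

\section*{Outlook}

Three questions are left open.

(i) Theorems~\ref{t:complete} and~\ref{t:nogo} concern the ring $\cR$. They do not
cover symmetries that contain $\ln\Phi_i$ or wave functions at finite nonzero
values of $z$.

(ii) The action of $\overline\fS$ on the super-tau function, with its possible
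central terms, remains to be computed. It would give explicit Virasoro constraints.

(iii) The resonance argument may extend to the constrained $N=1$ hierarchies of
ref.~\cite{NP1} with Lax operators of higher order.

\begin{thebibliography}{99}
\bibitem{AG} L. Alvarez-Gaum\'e, H. Itoyama, J. Ma\~nes and A. Zadra,
\emph{Int. J. Mod. Phys.} \textbf{A7}, 5337 (1992).
\bibitem{OS} A. Orlov and E. Schulman,
\emph{Lett. Math. Phys.} \textbf{12}, 171 (1986).
\bibitem{MR} Yu. Manin and A. Radul,
\emph{Commun. Math. Phys.} \textbf{98}, 65 (1985).
\bibitem{St} S. Stanciu, \emph{Commun. Math. Phys.} \textbf{165}, 261 (1994).
\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva,
\emph{Virasoro symmetry of constrained KP hierarchies}, hep-th/9602068.
\bibitem{AGNP} H. Aratyn, J.F. Gomes, E. Nissimov and S. Pacheva,
\emph{Loop-algebra and Virasoro symmetries of integrable hierarchies of KP type},
nlin/0004040.
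\bibitem{DGS} F. Delduc, L. Gallot and A. Sorin,
\emph{Nucl. Phys.} \textbf{B558}, 545 (1999), solv-int/9907004.
\bibitem{NP2} E. Nissimov and S. Pacheva,
\emph{$N=2$ supersymmetric integrable hierarchies: additional symmetries and
Darboux--B\"acklund solutions}, nlin/0103055.
\bibitem{NP1} E. Nissimov and S. Pacheva,
\emph{Symmetries of supersymmetric integrable hierarchies of KP type},
nlin/0102010.
\bibitem{STS} M. Semenov-Tian-Shansky,
\emph{Publ. RIMS Kyoto} \textbf{21}, 1237 (1985).
\bibitem{AGNPZ} H. Aratyn, J.F. Gomes, E. Nissimov, S. Pacheva and A.H. Zimerman,
\emph{Symmetry flows, conservation laws and dressing approach to the integrable
models}, nlin/0012042.
\bibitem{AFGZ} H. Aratyn, L.A. Ferreira, J.F. Gomes and A.H. Zimerman,
\emph{The complex sine-Gordon equation as a symmetry flow of the AKNS hierarchy},
nlin/0007002.
\bibitem{FS} D. Fioravanti and M. Stanishkov,
\emph{Non-local Virasoro symmetries in the mKdV hierarchy}, hep-th/9810046.
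\bibitem{SW} J. Sanders and J.P. Wang,
\emph{J. Differential Equations} \textbf{147}, 410 (1998).
\bibitem{ZS} V. Zakharov and E. Schulman, \emph{Physica} \textbf{D1}, 192 (1980).
\bibitem{BBKM} H. Baran, P. Blaschke, I.S. Krasil'shchik and M. Marvan,
\emph{On symmetries of the Gibbons--Tsarev equation}, arXiv:1811.08199.
\bibitem{Kac} V.G. Kac, \emph{Adv. Math.} \textbf{26}, 8 (1977).
\bibitem{JM} M. Jimbo and T. Miwa, \emph{Physica} \textbf{D2}, 407 (1981).
\end{thebibliography}

\end{document}
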